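\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\zz}{{z\bar z}}

\title[Polystability of gravitating vortices]
{A short proof of the polystability\\ of gravitating vortices on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The gravitating vortex equations relate a metric on a compact Riemann surface to a hermitian metric on a line bundle with a holomorphic section. We give a short proof that, on $\PP^1$ and for any positive coupling constant, a solution can exist only if the divisor of the section is GIT polystable. This converse to Yang's existence theorem was stated by \'Alvarez-C\'onsul, Garcia-Fernandez, Garc\'{\i}a-Prada and Pingali, who later proved it with Yao by finite-energy pluripotential theory. The present argument uses orthogonal polynomials, a Liouville equation and the maximum principle. We also give a condensed proof of their existence and uniqueness theorem in genus at least two.
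\end{abstract}

\maketitle

\setlength{\parskip}{5pt}
\setlength{\parindent}{0pt}

\tableofcontents

\section{Introduction}\label{sec:intro}

Consider a holomorphic line bundle $L$ of degree $N>0$ on a compact connected Riemann surface $\Sigma$ of genus $g$, and a holomorphic section $\phi\neq0$ of $L$ with divisor $D$. Given $\tau>0$ and $\alpha\geq0$, a \emph{gravitating vortex} is a smooth K\"ahler form $\omega$ on $\Sigma$, together with a smooth hermitian metric $h$ on $L$, such that
\begin{equation}\label{eq:GV}
\begin{split}
i\Lambda_\omega F_h+\tfrac12(|\phi|_h^2-\tau)&=0,\\
S_\omega+\alpha(\Delta_\omega+\tau)(|\phi|_h^2-\tau)&=c.
\end{split}
\end{equation}
We follow the conventions of \cite{AGGP}: $F_h$ is the Chern curvature, $S_\omega$ is the Gauss curvature, and $\Delta_\omega=2i\Lambda_\omega\dbar\partial$ is the non-negative Laplacian. Integration shows that
\begin{equation}\label{eq:c}
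cV=2-2g-2\alpha\tau N,\qquad\text{where } V=\Vol_\omega(\Sigma)/2\pi.
\end{equation}

For fixed $\omega$, the first equation in \eqref{eq:GV} is the vortex equation. By \cite{Bradlow,GP,Noguchi}, it has a solution precisely when
\begin{equation}\label{eq:ineq}
\tau V>2N,
\end{equation}
and the solution is then unique. For the coupled system on $\PP^1$, the divisor matters as well. Recall \cite[Ch.~4, Proposition~4.1]{MFK} that $D$ is \emph{polystable} for the action of $\SL(2,\CC)$ if and only if either all its multiplicities are smaller than $N/2$, or $D=\frac N2p_1+\frac N2p_2$ with $p_1\neq p_2$. When $c=0$, the system \eqref{eq:GV} is known as the Einstein--Bogomol'nyi equations, and Yang \cite{Yang1,Yang2} constructed solutions for polystable $D$. Garcia-Fernandez, Pingali and Yao \cite{FPY} extended this to all $c\geq0$ and all volumes satisfying \eqref{eq:ineq}. Our subject is the converse, which is \cite[Theorem~1.3]{AGGP}.

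\begin{theorem}\label{th:main}
Let $\Sigma=\PP^1$ and $\alpha>0$. If \eqref{eq:GV} has a solution, then \eqref{eq:ineq} is satisfied and $D$ is polystable.
\end{theorem}

There is no restriction on the sign of $c$. The theorem contains Yang's conjecture that there are no solutions for $D=Np$, and together with his existence theorem it gives the correspondence \cite[Theorem~1.4]{AGGP}.

The argument given for Theorem~\ref{th:main} in \cite{AGGP} has an essential flaw, as its authors and Yao point out in \cite{AGGPY}. The only complete earlier proof known to us is the one in \cite{AGGPY}. It introduces a non-local functional, the reduced $\alpha$-K-energy, extends it to the finite-energy completion of the space of K\"ahler potentials, and proves that the extension is convex and has a properness property. The proof below needs no weak geodesics, pluripotential theory, properness or Futaki invariant. Apart from standard elliptic theory, the one analytic result that we quote is the leading term of the Bergman kernel asymptotics (Theorem~\ref{th:Tian}).

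The idea is as follows. The curvature $iF_h$ of a vortex is a second K\"ahler form, and we degenerate $\omega$ and $iF_h$ towards a zero of $\phi$ \emph{independently}, along explicit rays built from orthogonal polynomials. The vortex equation is not imposed along these rays. Only the inequality $|\phi|^2\leq\tau$ is retained, and it makes the coupling term plurisubharmonic. We then solve a Liouville equation with this term as its source. The energy of the solution is convex and bounded above, so its initial slope is non-positive. For a zero of multiplicity $n$ this gives
\[
\alpha(\tau V-2N)(N-2n)\geq0,
\]
and equality produces a Killing field which fixes every zero of $\phi$.

The tools have well-known origins. Rays of Bergman metrics are used to study stability by Donaldson \cite{Donaldson} and Phong--Sturm \cite{PS}. Comparing the initial and final slopes of a convex functional is the standard route from existence to stability; see Berman \cite{Berman}. Lemma~\ref{lem:Schumacher} is a form of Schumacher's identity \cite{Schumacher}, which P\u{a}un \cite{Paun} applied to twisted K\"ahler--Einstein equations. Two potentials are also varied independently in the theory of coupled K\"ahler--Einstein metrics \cite{HWN}, and Aubin--Yau deformations are applied to the entropy in the recent preprint \cite{DZ}. Finally, the plurisubharmonicity of the coupling term is a version for families of the bound $S_\omega\geq c$ in \cite{FPY}. What we contribute is the way these are combined for \eqref{eq:GV}.

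For completeness we also prove the second main result of \cite{AGGP}, Theorem~1.1 there.

\begin{theorem}\label{th:higher}
Let $g\geq2$, $N<\tau/2$ and $\alpha_*=(2g-2)/(\tau(\tau-2N))$. The values of $\alpha$ for which \eqref{eq:GV} has a solution of volume $2\pi$ form an open subset of $[0,\infty)$. For each $\alpha\in[0,\alpha_*]$ there is exactly one such solution.
\end{theorem}

Here the strategy, a continuity method with uniqueness in the manner of Bando--Mabuchi \cite{BM}, is that of \cite{AGGP}, and we only shorten its execution. Theorem~\ref{th:main} is proved in Sections~\ref{sec:eq}--\ref{sec:genus0}, and Theorem~\ref{th:higher} in Section~\ref{sec:higher}.

\section{The equations in terms of potentials}\label{sec:eq}

\subsection{Local formulae}

In a holomorphic coordinate $z$ and a holomorphic frame of $L$, write
\[
\omega=i\rho\,dz\wedge d\bar z,\qquad h=e^{-\psi},\qquad u:=|\phi|_h^2=|P|^2e^{-\psi},
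\]
where the holomorphic function $P$ represents $\phi$. Integrals over $\Sigma$ are taken against $dA=\frac{i}{2\pi}dz\wedge d\bar z$, which we omit, so that $\int\rho=V$ and $\int\psi_\zz=N$. Since $i\Lambda_\omega F_h=\psi_\zz/\rho$, $\Delta_\omega f=-2f_\zz/\rho$ and $S_\omega=-(\log\rho)_\zz/\rho$, the system \eqref{eq:GV} reads
\begin{equation}\label{eq:local}
2\psi_\zz=(\tau-u)\rho,\qquad \bigl(\log\rho+2\alpha(\tau\psi+u)\bigr)_\zz=-c\rho.
\end{equation}
For holomorphic $P\not\equiv0$ and smooth real $\psi$, in any number of variables, the function $u=|P|^2e^{-\psi}$ satisfies
\begin{equation}\label{eq:psh}
i\partial\dbar(\tau\psi+u)=(\tau-u)\,i\partial\dbar\psi+u^{-1}\,i\partial u\wedge\dbar u.
\end{equation}
The last term is non-negative and extends smoothly over the zeros of $P$.

\begin{lemma}\label{lem:vortex}
A solution of the vortex equation satisfies $\int u\rho=\tau V-2N$ and $u<\tau$. In particular, \eqref{eq:ineq} holds and $\psi_\zz>0$.
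\end{lemma}

\begin{proof}
The identity is the integral of the first equation in \eqref{eq:local}. That equation and \eqref{eq:psh} also give $(\Delta_\omega+u)(\tau-u)\geq0$. Hence $\tau-u$ has no negative minimum. It is positive at the zeros of $\phi$, so it is positive everywhere by the strong maximum principle.
\end{proof}

\subsection{Weights on the sphere}\label{sub:weights}

Until the end of Section~\ref{sec:genus0}, $\Sigma=\PP^1$ and $z$ is an affine coordinate. For $t\geq0$ put
\[
\ell_t=\log(1+e^{-t}|z|^2),\qquad\text{so that}\quad(\ell_t)_\zz=e^{-t-2\ell_t}.
\]
A \emph{weight of degree $\lambda\in\RR$} is a real function $f$ on $\CC$ such that $f-\lambda\ell_0$ extends smoothly to $\PP^1$. Then $f_\zz\,dA$ is a smooth form on $\PP^1$ with integral $\lambda$, and we call $f$ \emph{positive} if this form is positive on all of $\PP^1$.

A \emph{ray of degree $\lambda$} is a family of weights $f_t$ such that $f_t-\lambda\ell_0$ is smooth on $\PP^1\times[0,\infty)$. Its $t$-derivatives $\dot f_t,\ddot f_t$ are smooth functions on $\PP^1$. We regard a ray as a function of two complex variables $(z,s)$ by setting $t=s+\bar s$. We call it \emph{admissible} if it is plurisubharmonic in $(z,s)$ and
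\[
f_t\leq\lambda\ell_t+C
\]
for a constant $C$ independent of $z$ and $t$.

Now let $(\omega,h)$ be a gravitating vortex with $\alpha>0$. Choose a zero of $\phi$, of multiplicity $n$, and place it at $z=\infty$. In the standard frame of $L=\mathcal O(N)$ over $\CC$, $P$ is a polynomial of degree
\[
m=N-n,
\]
and $\psi$ is a positive weight of degree $N$ by Lemma~\ref{lem:vortex}. Moreover $\rho=v_\zz$ for a positive weight $v$ of degree $V$, and $\log\rho$ is a weight of degree $-2$. By \eqref{eq:c} and \eqref{eq:local}, $\log\rho+2\alpha(\tau\psi+u)+cv$ is a harmonic function on $\PP^1$, hence a constant $-c_0$. Fix $\kappa>0$ so large that $\beta:=c+\kappa\geq0$. Then
\begin{equation}\label{eq:Liouville0}
v_\zz=e^{\kappa v-\Psi},\qquad\Psi:=\beta v+2\alpha(\tau\psi+u)+c_0,
\end{equation}
and $\Psi$ is a weight of degree $\beta V+2\alpha\tau N=\kappa V+2$. The purpose of $\kappa$ is to give \eqref{eq:Liouville0} the sign required by the maximum principle, whatever the sign of $c$.

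\section{Admissible rays and the Liouville equation}\label{sec:rays}

\subsection{Rays from orthogonal polynomials}

Let $f$ be a positive weight of degree $\lambda$, and let $\nu$ be the probability measure $\lambda^{-1}f_\zz\,dA$. For $k\geq1$, let $q_0,\dots,q_k$ be polynomials with $\deg q_j=j$ which are orthonormal for
\[
\|q\|^2=\int|q|^2e^{-kf/\lambda}\,d\nu.
\]
They form an orthonormal basis of $H^0(\PP^1,\mathcal O(k))$ for the positively curved metric $e^{-f/\lambda}$ on $\mathcal O(1)$, so the following classical result applies.

\begin{theorem}[\cite{Tian,Zelditch}]\label{th:Tian}
The functions $B_k=\frac1{k+1}\sum_{j=0}^k|q_j|^2e^{-kf/\lambda}$ converge to $1$ uniformly on $\PP^1$ as $k\to\infty$.
\end{theorem}

\begin{lemma}\label{lem:ray}
The formula
\[
f^k_t=\frac\lambda k\log\sum_{j=0}^ke^{-jt}|q_j|^2
\]
defines an admissible ray of degree $\lambda$ with $-\lambda\leq\dot f^k_t\leq0$. As $k\to\infty$, we have $f_0^k-f\to0$ uniformly and $\int\dot f_0^k\,f_\zz\to-\lambda^2/2$.
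\end{lemma}

\begin{proof}
The ray is plurisubharmonic because $e^{-jt}|q_j|^2=|e^{-js}q_j|^2$. It is admissible because $e^{-jt}|q_j|^2\leq C_k(e^{-t}+e^{-t}|z|^2)^j\leq C_ke^{k\ell_t}$. At each point, $\dot f_t^k$ is a weighted average of the numbers $-\lambda j/k$. Finally,
\[
f_0^k-f=\frac\lambda k\log\bigl((k+1)B_k\bigr),\qquad
\int\dot f_0^k\,B_k\,d\nu=-\frac{\lambda}{k(k+1)}\sum_{j=0}^kj=-\frac\lambda2,
\]
and both limits follow from Theorem~\ref{th:Tian}.
\end{proof}

\subsection{A second variation formula}

Let $w(z,t)$ be a smooth real function with $\rho:=w_\zz>0$, where $t=s+\bar s$ as before. Put
\begin{equation}\label{eq:X}
X=\dot w_{\bar z}/\rho,\qquad\xi=\partial_s-X\partial_z,\qquad\gamma=\ddot w-\rho|X|^2.
\end{equation}
For a real function $f(z,t)$, the complex Hessian of $f$ in the direction $\xi$ is
\[
H(f)=\ddot f-2\operatorname{Re}(X\dot f_z)+|X|^2f_\zz.
\]
Thus $H(w)=\gamma$, and $H(f)\geq0$ if $f$ is plurisubharmonic.

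\begin{lemma}[cf.~\cite{Schumacher}]\label{lem:Schumacher}
$H(\log\rho)=\gamma_\zz/\rho+|X_{\bar z}|^2$.
\end{lemma}

\begin{proof}
Let $Y=\bar\xi X=\dot X-\bar XX_{\bar z}$. Differentiating $\gamma=\ddot w-X\dot w_z$ and using $\dot w_{\bar z}=\rho X$, we obtain $\gamma_{\bar z}=\rho Y$. Next, $\dot\rho=(\rho X)_z$ says that $\xi\log\rho=X_z$. Applying $\bar\xi$ to both sides gives
\[
H(\log\rho)-Y(\log\rho)_z=Y_z+|X_{\bar z}|^2.
\]
Hence $H(\log\rho)=(\rho Y)_z/\rho+|X_{\bar z}|^2$, as claimed.
\end{proof}

\subsection{The slope inequality}

Let $\kappa,V>0$, and let $\Psi_t$ be an admissible ray of degree $\kappa V+2$. Consider the Liouville equation
\begin{equation}\label{eq:Liouville}
(w_t)_\zz=e^{\kappa w_t-\Psi_t-t}
\end{equation}
for a weight $w_t$ of degree $V$. In terms of the function $\theta_t=w_t-V\ell_t$ on $\PP^1$, it becomes
\begin{equation}\label{eq:theta}
V+(\theta_t)_\zz/(\ell_t)_\zz=e^{\kappa\theta_t-G_t},\qquad G_t=\Psi_t-(\kappa V+2)\ell_t.
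\end{equation}
This is the easy case of the equation of Kazdan--Warner \cite{KW}. Large negative and positive constants are sub- and supersolutions, so a smooth solution exists. It is unique by the maximum principle. The linearization is invertible, so it depends smoothly on $t$. Since $G_t\leq C$ by admissibility, evaluating \eqref{eq:theta} at a maximum of $\theta_t$ gives
\begin{equation}\label{eq:upper}
\theta_t\leq C'\qquad\text{for all }t\geq0.
\end{equation}
Write $\rho_t=(w_t)_\zz$, and define $X$ and $\gamma$ by \eqref{eq:X}. Then $X\partial_z$ is a smooth vector field on $\PP^1$, and $\gamma$ and $|X_{\bar z}|^2$ are smooth functions on $\PP^1$. Differentiating \eqref{eq:Liouville} gives
\begin{equation}\label{eq:linear}
(\dot w_t)_\zz=(\kappa\dot w_t-\dot\Psi_t-1)\rho_t.
\end{equation}

\begin{proposition}\label{prop:slope}
Let $\delta=-\int\dot\Psi_0\,\rho_0-V-\kappa V^2/2$. Then
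\begin{equation}\label{eq:slope}
\int_0^\infty\Bigl(\int|X_{\bar z}|^2\rho_t\Bigr)dt\leq\delta,
\end{equation}
so that $\delta\geq0$. Furthermore, for all $t\geq0$,
\begin{equation}\label{eq:nonconstant}
\dot w_t(\infty)\leq-V,\qquad\int\dot w_t\,\rho_t\geq-\frac{V^2}2-\frac\delta\kappa.
\end{equation}
\end{proposition}

\begin{proof}
Apply $H$ to $\log\rho_t=\kappa w_t-\Psi_t-t$. Since $H(\Psi)\geq0$, Lemma~\ref{lem:Schumacher} yields
\begin{equation}\label{eq:gamma}
\kappa\gamma-\gamma_\zz/\rho_t\geq|X_{\bar z}|^2
\end{equation}
on $\CC$, and so on $\PP^1$ by continuity. By the maximum principle, $\gamma\geq0$. Consider the energy
\[
I(t)=\frac12\int\theta_t\,\bigl(\rho_t+V(\ell_t)_\zz\bigr),
\]
which is bounded above by \eqref{eq:upper}. We have $\int\dot\ell_t\,(\ell_t)_\zz=-\int_0^\infty r(1+r)^{-3}dr=-\frac12$, so integration by parts gives
\[
I'(t)=\int\dot w_t\,\rho_t-V^2\!\int\dot\ell_t\,(\ell_t)_\zz=\int\dot w_t\,\rho_t+\frac{V^2}2,
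\qquad I''(t)=\int\gamma\,\rho_t.
\]
Thus $I$ is convex and bounded above on $[0,\infty)$, and therefore $I'(0)\leq I'(t)\leq0$. Integrating \eqref{eq:linear} at $t=0$ shows that $\kappa I'(0)=-\delta$, which proves the second inequality in \eqref{eq:nonconstant}. Integrating \eqref{eq:gamma} shows that $\int|X_{\bar z}|^2\rho_t\leq\kappa I''(t)$, and \eqref{eq:slope} follows.

Finally, the function $t\mapsto\theta_t(\infty)-Vt$ has derivative $\dot w_t(\infty)$. It is convex because $\ddot w\geq\gamma\geq0$, and it is at most $C'-Vt$. Hence its derivative is at most $-V$.
\end{proof}

\section{Polystability in $g=0$}\label{sec:genus0}

We return to the gravitating vortex of Section~\ref{sub:weights}, and keep its notation.

\subsection{The bound on the multiplicities}

Let $k$ run over the positive multiples of $N$. Apply Lemma~\ref{lem:ray} to $v$ and to $\psi$, obtaining rays $v_t^k$ and $\psi_t^k$, and put
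\[
u_t^k=e^{-mt}|P|^2e^{-\psi_t^k},\qquad
\Psi_t^k=\beta v_t^k+2\alpha(\tau\psi_t^k+u_t^k)+c_0.
\]

\begin{lemma}\label{lem:admissible}
The ray $\Psi_t^k$ is admissible of degree $\kappa V+2$, and $|\dot\Psi_t^k|\leq\kappa V+2$.
\end{lemma}

\begin{proof}
We first show that $u_t^k\leq\tau$. Let $k=Nl$, and let $q_j$ be the orthonormal polynomials of $\psi$. The polynomial $P^l$ is a linear combination of $q_0,\dots,q_{lm}$, and $\|P^l\|^2=\int u^l\,d\nu\leq\tau^l$ by Lemma~\ref{lem:vortex}. The Cauchy--Schwarz inequality gives, for $t\geq0$,
\[
|P|^{2l}\leq\tau^l\sum_{j\leq lm}|q_j|^2\leq\tau^le^{lmt}\sum_{j\leq k}e^{-jt}|q_j|^2=\bigl(\tau e^{mt+\psi_t^k}\bigr)^l,
\]
as required. Now \eqref{eq:psh}, applied in the variables $(z,s)$ to the holomorphic function $e^{-ms}P(z)$, shows that $\tau\psi_t^k+u_t^k$ is plurisubharmonic. Since $\beta\geq0$ and $u_t^k\leq\tau$, admissibility follows from that of $v_t^k$ and $\psi_t^k$. Lastly,
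\begin{equation}\label{eq:Psidot}
-\dot\Psi_t^k=-\beta\dot v_t^k-2\alpha(\tau-u_t^k)\dot\psi_t^k+2\alpha m\,u_t^k
\end{equation}
lies between $0$ and $\beta V+2\alpha\tau N=\kappa V+2$.
\end{proof}

Let $w_t^k$, $\rho_t^k$ and $\delta_k$ be associated to $\Psi_t^k$ as in Proposition~\ref{prop:slope}. By Lemma~\ref{lem:ray}, $u_0^k\to u$ and $\Psi_0^k-\Psi\to0$ uniformly. The maximum principle, applied to \eqref{eq:Liouville0} and \eqref{eq:Liouville}, gives $\kappa\sup|w_t^k-v|\leq\sup|\Psi_t^k+t-\Psi|$. In view of the bound on $\dot\Psi_t^k$, we conclude that
\begin{equation}\label{eq:convergence}
\rho^k_{t_k}/\rho\to1\quad\text{uniformly, for any sequence }t_k\to0.
\end{equation}

\begin{proposition}\label{prop:limit}
We have $\delta_k\to\alpha(\tau V-2N)(N-2n)$. Consequently $n\leq N/2$.
\end{proposition}

\begin{proof}
When integrating \eqref{eq:Psidot} at $t=0$ against $\rho_0^k$, we may replace $\rho_0^k$ by $\rho$ and $u_0^k$ by $u$, up to an error tending to zero. Since $\rho=v_\zz$ and $(\tau-u)\rho=2\psi_\zz$, Lemmas~\ref{lem:ray} and~\ref{lem:vortex} give
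\[
-\int\dot\Psi_0^k\,\rho_0^k\longrightarrow\frac{\beta V^2}2+2\alpha N^2+2\alpha m(\tau V-2N).
\]
By \eqref{eq:c}, $(\beta-\kappa)V^2/2-V=-\alpha\tau NV$. Hence $\delta_k\to\alpha(\tau V-2N)(2m-N)$, and $2m-N=N-2n$. The last claim follows from $\delta_k\geq0$, $\alpha>0$ and \eqref{eq:ineq}.
\end{proof}

\subsection{The borderline case}

\begin{proposition}\label{prop:equality}
If $n=N/2$, then $\phi$ vanishes at no more than two points.
\end{proposition}

\begin{proof}
In this case $\delta_k\to0$. Put $\varepsilon_k=(\delta_k+1/k)^{1/2}$. By \eqref{eq:slope}, there is $t_k\in[0,\varepsilon_k]$ such that $f_k:=\dot w^k_{t_k}$ and $X_k:=(f_k)_{\bar z}/\rho^k_{t_k}$ satisfy
\begin{equation}\label{eq:small}
\int|(X_k)_{\bar z}|^2\rho^k_{t_k}\leq\varepsilon_k\longrightarrow0.
\end{equation}
The maximum principle in \eqref{eq:linear} and Lemma~\ref{lem:admissible} bound $f_k$ uniformly. By \eqref{eq:linear} and \eqref{eq:convergence}, $\Delta_\omega f_k$ is then uniformly bounded as well. By the $L^p$ estimates, a subsequence of $f_k$ converges in $C^1(\PP^1)$ to a function $f$. From \eqref{eq:nonconstant} we get $f(\infty)\leq-V$, whereas the $\omega$-average of $f$ is at least $-V/2$. So $f$ is not constant.

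The vector fields $X_k\partial_z$ converge uniformly to $X\partial_z$, where $X=f_{\bar z}/\rho\not\equiv0$. By \eqref{eq:small} and Weyl's lemma, $X\partial_z$ is holomorphic. Its imaginary part $Z$ satisfies $\iota_Z\omega=\frac12df$. Thus the flow of $Z$ preserves both the complex structure and $\omega$, so $Z$ commutes with $\Delta_\omega$ and annihilates $S_\omega$. Applying $Z$ to the second equation in \eqref{eq:GV}, we find
\[
\alpha(\Delta_\omega+\tau)(Zu)=0,
\]
and hence $Zu=0$. The flow of $Z$ therefore preserves the finite set $\{u=0\}$, and so fixes it pointwise. But a non-zero holomorphic vector field on $\PP^1$ has at most two zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{lem:vortex} gives \eqref{eq:ineq}. The zero placed at infinity was arbitrary, so every multiplicity of $D$ is at most $N/2$ by Proposition~\ref{prop:limit}. If one of them equals $N/2$, then $D=\frac N2p_1+\frac N2p_2$ with $p_1\neq p_2$ by Proposition~\ref{prop:equality}. Hence $D$ is polystable.
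\end{proof}

\section{Gravitating vortices in $g\geq2$}\label{sec:higher}

This section uses only \eqref{eq:local}, \eqref{eq:psh} and Lemma~\ref{lem:vortex} from the above. Assume the hypotheses of Theorem~\ref{th:higher}, and put $\kappa=2g-2+2\alpha\tau N>0$, which is $-c$ when $V=1$. The condition $\alpha\leq\alpha_*$ is equivalent to $\kappa\geq\alpha\tau^2$.

Let $\omega_0$ be the K\"ahler form of constant curvature and volume $2\pi$. Choose $h_0$ with $iF_{h_0}=N\omega_0$, and let $\Box=-\frac12\Delta_{\omega_0}$. We take as unknowns two functions $f,y$, with
\[
h=e^{-f}h_0,\qquad u=|\phi|_h^2,\qquad r=y-2\alpha u,\qquad\omega=e^r\omega_0.
\]
For $V=1$, the equations \eqref{eq:local} become the semilinear system
\begin{equation}\label{eq:system}
\Box f=\tfrac12(\tau-u)e^r-N,\qquad
\Box y=\bigl(\kappa-\alpha\tau(\tau-u)\bigr)e^r-(2g-2).
\end{equation}
Conversely, \eqref{eq:system} implies $\Box(y+2\alpha\tau f)=\kappa(e^r-1)$, so all its solutions have $V=1$. Solutions of class $C^{2,1/2}$ are smooth by elliptic regularity.

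\begin{lemma}\label{lem:invertible}
For any $\alpha\geq0$, the linearization of \eqref{eq:system} at a solution is an isomorphism from $C^{2,1/2}$ to $C^{0,1/2}$.
\end{lemma}

\begin{proof}
It has index zero, so it suffices to prove injectivity. Let $(\dot f,\dot y)$ be in the kernel, and put $b=\dot f$ and $x=(\dot y+2\alpha\tau b)/\kappa$. Then $\Box x=e^r\dot r$, and the linearized equations are
\begin{equation}\label{eq:kernel}
x_\zz=\bigl(\kappa x-2\alpha(\tau-u)b\bigr)\rho,\qquad2b_\zz=ub\rho+(\tau-u)x_\zz.
\end{equation}
Let $X=x_{\bar z}/\rho$ and $T=\int(\tau-u)b\,x_\zz$. In the Bochner formula
\[
\int|X_{\bar z}|^2\rho=\int(x_\zz)^2/\rho+\int(\log\rho)_\zz|X|^2\rho,
\]
substitute \eqref{eq:kernel} for one factor $x_\zz$, and use \eqref{eq:local} and \eqref{eq:psh} in the last term. The terms containing $\kappa$ cancel, leaving
\[
\int|X_{\bar z}|^2\rho=-2\alpha T-2\alpha\int\bigl(2(\psi_\zz)^2+\rho|u_z|^2/u\bigr)|X|^2.
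\]
The second equation in \eqref{eq:kernel} shows that $T$ equals $T_1=-\int(2|b_z|^2+ub^2\rho)$. Integration by parts shows that $T$ also equals $T_2=\operatorname{Re}\int(u_zb\rho-2\psi_\zz b_z)X$. Writing $T=2T_2-T_1$, we obtain
\[
\int|X_{\bar z}|^2\rho+4\alpha\int|b_{\bar z}-\psi_\zz X|^2+2\alpha\int|ub+u_zX|^2\rho/u=0.
\]
Hence $X\partial_z$ is holomorphic, and it vanishes because $g\geq2$. So $x$ is constant, and \eqref{eq:kernel} gives first $b=0$ and then $x=0$.
\end{proof}

\begin{lemma}\label{lem:compact}
The set $\mathcal M$ of solutions $(\alpha,f,y)$ of \eqref{eq:system} with $\alpha\in[0,\alpha_*]$ is compact in the $C^{2,1/2}$ topology.
\end{lemma}

\begin{proof}
Since $\kappa\geq\alpha\tau^2$, we have $\Box y\geq2-2g$. Since $e^r$ has $\omega_0$-average $1$ and $u<\tau$, Jensen's inequality bounds the average of $y$ by $2\alpha\tau$. Green's formula then bounds $y$ from above. The right-hand sides of \eqref{eq:system} are therefore bounded, so $f$ and $y$ are bounded in $C^{1,1/2}$ up to additive constants. These constants are controlled by $\max y\geq\max r\geq0$ and by the inequalities $0<\tau-2N\leq\max u<\tau$ of Lemma~\ref{lem:vortex}. The Schauder estimates now bound $f$ and $y$ in $C^{3,1/2}$.
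\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:higher}]
Openness follows from Lemma~\ref{lem:invertible} and the implicit function theorem, which also show that the projection $\mathcal M\to[0,\alpha_*]$ is a local homeomorphism. By Lemma~\ref{lem:compact}, the number of points in its fibres is constant. At $\alpha=0$, the second equation in \eqref{eq:GV} forces $\omega=\omega_0$, and the first has exactly one solution by \cite{Bradlow,GP,Noguchi}, since $\tau>2N$. Hence every fibre is a single point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGGP} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'{\i}a-Prada and V. P. Pingali, \emph{Gravitating vortices and the Einstein--Bogomol'nyi equations}, Math. Ann. \textbf{379} (2021), 1651--1684; arXiv:1606.07699.

\bibitem{AGGPY} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'{\i}a-Prada, V. P. Pingali and C.-J. Yao, \emph{Gravitating vortices and symplectic reduction by stages}, arXiv:2406.03639.

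\bibitem{BM} S. Bando and T. Mabuchi, \emph{Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, in Algebraic Geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 11--40.

\bibitem{Berman} R. J. Berman, \emph{K-polystability of $\mathbb Q$-Fano varieties admitting K\"ahler--Einstein metrics}, Invent. Math. \textbf{203} (2016), 973--1025.

\bibitem{Bradlow} S. B. Bradlow, \emph{Vortices in holomorphic line bundles over closed K\"ahler manifolds}, Comm. Math. Phys. \textbf{135} (1990), 1--17.

\bibitem{DZ} T. Darvas and K. Zhang, \emph{Understanding entropy using Aubin--Yau deformations}, arXiv:2610.21198.

\bibitem{Donaldson} S. K. Donaldson, \emph{Lower bounds on the Calabi functional}, J. Differential Geom. \textbf{70} (2005), 453--472.

\bibitem{FPY} M. Garcia-Fernandez, V. P. Pingali and C.-J. Yao, \emph{Gravitating vortices with positive curvature}, Adv. Math. \textbf{388} (2021); arXiv:1911.09616.

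\bibitem{GP} O. Garc\'{\i}a-Prada, \emph{A direct existence proof for the vortex equations over a compact Riemann surface}, Bull. London Math. Soc. \textbf{26} (1994), 88--96.

\bibitem{HWN} J. Hultgren and D. Witt Nystr\"om, \emph{Coupled K\"ahler--Einstein metrics}, Int. Math. Res. Not. \textbf{2019}, no.~21, 6765--6796.

\bibitem{KW} J. L. Kazdan and F. W. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. \textbf{99} (1974), 14--47.

\bibitem{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric Invariant Theory}, 3rd ed., Springer, 1994.

\bibitem{Noguchi} M. Noguchi, \emph{Yang--Mills--Higgs theory on a compact Riemann surface}, J. Math. Phys. \textbf{28} (1987), 2343--2346.

\bibitem{Paun} M. P\u{a}un, \emph{Relative adjoint transcendental classes and Albanese map of compact K\"ahler manifolds with nef Ricci curvature}, Adv. Stud. Pure Math. \textbf{74} (2017), 335--356.

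\bibitem{PS} D. H. Phong and J. Sturm, \emph{Test configurations for K-stability and geodesic rays}, J. Symplectic Geom. \textbf{5} (2007), 221--247.

\bibitem{Schumacher} G. Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. \textbf{190} (2012), 1--56; arXiv:1201.2930.

\bibitem{Tian} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem{Yang1} Y. Yang, \emph{Prescribing topological defects for the coupled Einstein and Abelian Higgs equations}, Comm. Math. Phys. \textbf{170} (1995), 541--582.

\bibitem{Yang2} Y. Yang, \emph{Static cosmic strings on $S^2$ and criticality}, Proc. Roy. Soc. London Ser. A \textbf{453} (1997), 581--591.

\bibitem{Zelditch} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Int. Math. Res. Not. \textbf{1998}, no.~6, 317--331.

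\end{thebibliography}

\end{document}
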